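\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\sA{{\mathscr A}}
\def\sD{{\mathscr D}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\fp{{\mathfrak p}}
\def\fJ{{\mathfrak J}}
\def\rmax{\R_{\max}}
\def\hato{{\hat\cO}}
\def\fr{{\rm Fr}}
\def\Tr{{\rm Tr}}
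\def\Sh{{\rm Sh}}
\def\ev{{\rm ev}}
\def\id{{\rm Id}}
\def\re{\operatorname{Re}}
\def\arith{(\widehat{\N^\times},\Z_{\max})}

\begin{document}

\title{Arithmetic sites of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Consani identified the points of their arithmetic site over the tropical reals with the quotient of the ad\`ele class space of $\Q$ by the maximal compact subgroup of the id\`ele class group. We extend this theorem to every number field $K$ and every closed subgroup $W$ of its id\`ele class group. The quotient by $W$ is the set of points, over the same semifield, of a countable semiringed topos of characteristic one, and the Frobenius automorphisms induce the scaling flow. For $W=1$ the topos is canonical, its structure sheaf is made of Newton polytopes, and it recovers the whole ad\`ele class space together with its topology. We determine exactly the subgroups $W$ for which the points can be made to depend continuously on the archimedean variable. For the maximal compact subgroup, a homeomorphism is possible if and only if $K$ is $\Q$ or imaginary quadratic. Finally, we realize all id\`ele classes by Frobenius correspondences and extend the composition law of these correspondences to number fields.
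\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The id\`ele class group $C_K$ of a number field $K$ acts on the ad\`ele class space $K^\times\backslash\A$, and this action turns the explicit formulas for Hecke $L$-functions into a trace formula \cite{Co}. Connes and Consani discovered that one quotient of such a space comes from a countable object of algebraic geometry. By \cite[Theorem 1.1]{CC}, the points of the arithmetic site $\arith$ over the tropical semifield $\rmax$ form $\Q^\times\backslash\A/\hat\Z^\times$, and the Frobenius automorphisms $\fr_\lambda$ of $\rmax$ act on them as the id\`ele classes do. The theorem has two restrictions. The field is $\Q$, and the division by $\hat\Z^\times$ discards all the non-trivial Dirichlet characters.

Sagnier \cite{Sa} lifted the first restriction for the nine imaginary quadratic fields of class number one. He obtained $K^\times\backslash\A/\hato^\times$ as a set of points, using semirings of convex polygons both for the structure sheaf and in place of $\rmax$. He singled out infinite unit groups and non-trivial class groups as the remaining difficulties, and proposed the topos dual to the monoid of ideals, leaving its structure sheaf open. As for the second restriction, Connes and Consani study the finite abelian covers of $\Q^\times\backslash\A/\hat\Z^\times$ in \cite{CCknots}, where they suggest looking for counterparts in topos theory. In \cite{CCjac} they describe $\Q^\times\backslash\A$ as a moduli space of framed groups of rank one.

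The purpose of this paper is to remove both restrictions while keeping the semifield $\rmax$. Let $W$ be a closed subgroup of $C_K$, let $G\subset\A^\times$ be its inverse image, and set
$$
Y_W:=K^\times\backslash\A/W=\A/G,
$$
with the quotient topology. The \emph{scaling} by $\lambda\in\R_+^\times$ is the map $(a_f,a_\infty)\mapsto(a_f,\lambda a_\infty)$. We call $W$ \emph{tame} if the identity component $G^\circ$ is compact. Since $K^\times$ is discrete in $\A^\times$, the image in $C_K$ of any compact group of id\`eles is tame. We call a semiringed topos \emph{countable} if it has a site with countably many arrows and its structure sheaf has countable stalks. Our main result is the following.

\begin{thm}\label{main}
Let $K$ be any number field and $W$ any closed subgroup of $C_K$.

$(i)$ There is a countable topos with a sheaf of semifields of characteristic one whose set of points over $\rmax$ is $Y_W$, with $\fr_\lambda$ acting as the scaling by $\lambda$.

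$(ii)$ If $W$ is tame, there is a canonical such topos $\sA_{K,W}$, and the bijection $Y_W\to\sA_{K,W}(\rmax)$ is a homeomorphism. In particular, the points of $\sA_K:=\sA_{K,1}$ form the whole ad\`ele class space of $K$.

$(iii)$ For the maximal compact subgroup $W=C_K^1$, there is a canonical countable presheaf topos $\sD_K$, with a sheaf of semifields, whose points over $\rmax$ form $Y_W$ and on which $\fr_\lambda$ acts as the id\`ele classes of module $\lambda$. One has $\sD_\Q=\arith$.
\end{thm}

The topology in $(ii)$ is the intrinsic one defined in \S\ref{notations}. We prove in fact more: the continuous families of points of $\sA_K$ form the quotient stack $[\A/K^\times]$. The topological statement sharpens \cite{CC} already for $K=\Q$ and $W=\hat\Z^\times$, where the original bijection is not a homeomorphism (Remark \ref{nothomeo}).

Section \ref{secttopos} contains the preliminaries. In Section \ref{sectsite} we build $\sA_{K,W}$ from the translates of a single convex function and prove $(ii)$. In Section \ref{sectpresheaf} we pass to presheaf topoi and prove $(iii)$. Part $(i)$ is proved in Section \ref{sectall}. When $W$ is not tame, that construction involves choices and treats the archimedean strata separately. Our second result shows that some discontinuity of this kind cannot be avoided.

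By a \emph{model} of $Y_W$ we mean a topos with a sheaf of semifields of characteristic one with countable stalks, together with a bijection between $Y_W$ and its points over $\rmax$ under which $\fr_\lambda$ is the scaling by $\lambda^c$, for a fixed $c>0$. A model is \emph{continuous} if, for each finite ad\`ele $a_f$, the classes of the ad\`eles $(a_f,y)$ are represented by pairs $(p,f_y)$, where the point $p$ of the topos does not depend on $y\in K_\infty$ and the homomorphism $f_y$ is pointwise continuous in $y$. The model of \cite{CC} is continuous.

\begin{thm}\label{sharp}
$(i)$ The space $Y_W$ has a continuous model if and only if $W$ is tame.

$(ii)$ Assume that $W$ is compact and contains the unit circle of every complex place. Then $Y_W$ has a model whose bijection is a homeomorphism if and only if $W$ is tame. For $W=C_K^1$ this happens exactly when $K$ is $\Q$ or imaginary quadratic.
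\end{thm}

The automorphisms of $\rmax$ account only for a one-parameter subgroup of $C_K$. In Section \ref{sectfrob} we realize every id\`ele class by a correspondence on $\sA_K$, and we compose the correspondences $\Psi(\lambda)$ attached to $\lambda\in K_\infty^\times$. Let $n=[K:\Q]$. We call $\lambda$ \emph{totally irrational} if, for any $\Q$-linearly independent pairs $(a_1,b_1),\dots,(a_n,b_n)\in K^2$, the elements $a_i\lambda+b_i$ form an $\R$-basis of $K_\infty$. For $K=\Q$ this means $\lambda\notin\Q$.

\begin{thm}\label{comp}
Almost every element of $K_\infty^\times$ is totally irrational. For $\lambda,\lambda'\in K_\infty^\times$ one has
$$
\Psi(\lambda)\circ\Psi(\lambda')=\Psi(\lambda\lambda')
$$
if $\lambda\lambda'$ is totally irrational, or if one of $\lambda,\lambda'$ lies in $K^\times$. If one of $\lambda,\lambda'$ is totally irrational and $\lambda\lambda'$ is not, then
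$$
\Psi(\lambda)\circ\Psi(\lambda')=\id_\epsilon\circ\Psi(\lambda\lambda')\neq\Psi(\lambda\lambda'),
$$
where $\id_\epsilon$ is the tangential deformation of the identity.
\end{thm}

Thus the first rule holds for all factorizations $\mu=\lambda\lambda'$ exactly when $\mu$ is totally irrational. For $K=\Q$ the cases listed are exhaustive, and they give the law of \cite[Theorem 1.2]{CC}. For $n>1$ there are further cases. In those we show only that the composite lies between $\Psi(\lambda\lambda')$ and its tangential deformation.

\subsection{Notations}\label{notations}

\subsubsection*{Number fields}
We write $\cO$ for the ring of integers of $K$, $\hato$ for its profinite completion, $S$ for the set of archimedean places, $K_\infty=\prod_{v\in S}K_v$, and $\A=\A_f\times K_\infty$. The trace $\Tr:K_\infty\to\R$ gives a non-degenerate pairing $\Tr(xy)$. The maximal compact subgroup of $K_\infty^\times$ is denoted by $T$. The \emph{support} of $y\in K_\infty$ is $\{v\in S\mid y_v\neq0\}$.

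\subsubsection*{Characteristic one}
An \emph{$\ell$-group} is an abelian lattice-ordered group. The semifields of characteristic one are the $\cG_{\max}=(\cG\cup\{-\infty\},\vee,+)$, where $\cG$ is an $\ell$-group; the zero group gives the Boolean semifield $\B$. Homomorphisms $\cG_{\max}\to\rmax$ correspond to \emph{characters} of $\cG$, that is, to additive maps $f:\cG\to\R$ which preserve $\vee$. The zero character is allowed. In these terms $\fr_\lambda$ replaces $f$ by $\lambda f$.

\subsubsection*{Points}
Let $\cG$ be an $\ell$-group in a topos $\cT$. As in \cite{CC}, a point of $(\cT,\cG_{\max})$ over $\rmax$ is an isomorphism class of pairs $(p,f)$, with $p$ a point of $\cT$ and $f$ a character of the stalk $\cG_p$. We give the set of these points the topology generated by the sets
\begin{equation}\label{opens}
\cU(X,s,\Omega):=\{(p,f)\mid \exists\,\xi\in X_p:\ (f(s_1\xi),\dots,f(s_k\xi))\in\Omega\},
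\end{equation}
where $X$ is an object of $\cT$, the $s_i:X\to\cG$ are morphisms, and $\Omega\subset\R^k$ is open. It is the topology in which local sections of the structure sheaf serve as coordinates.

\section{The points of an equivariant topos}\label{secttopos}

All the topoi of this paper are topoi $\Sh_\Gamma(B)$ of equivariant sheaves, for a countable group $\Gamma$ acting on a space $B$. In this section we extract a countable group from $G$, and we recall the two classical facts needed to compute points.

\subsection{Closed subgroups of the id\`ele group}

The group $G^\circ$ is a closed connected subgroup of $K_\infty^\times$. Hence $G^\circ=\exp\fd$, where its Lie algebra $\fd$ is a real subspace of $K_\infty$. It is compact if and only if $G^\circ\subset T$. Put $U:=G\cap\hato^\times$.

\begin{lem}\label{open}
The subgroup $U\times G^\circ$ is open in $G$ and has countable index.
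\end{lem}
\begin{proof}
The subgroup $G_1=G\cap(\hato^\times\times K_\infty^\times)$ is open in $G$. Its projection to $K_\infty^\times$ is proper, so it identifies $G_1/U$ with a closed subgroup of $K_\infty^\times$. Thus $G_1/(U\times G^\circ)$ is a Lie group. It is also a Hausdorff quotient of the totally disconnected locally compact group $G_1/G^\circ$, so it is totally disconnected, and hence discrete. The index is countable because $G$ is second countable.
\end{proof}

\subsection{Equivariant sheaves}

If $\Gamma$ is countable and $B$ is second countable, then $\Sh_\Gamma(B)$ has a countable site. Its objects are the members of a $\Gamma$-stable countable base, and its arrows $V\to V'$ are the $\gamma$ with $\gamma V\subset V'$. The next lemma is standard (cf.\ \cite{Mo}).

\begin{lem}\label{torsor}
Let a discrete group $\Gamma$ act on a sober space $B$, and let $Z$ be a topological space. The groupoid of geometric morphisms $\Sh(Z)\to\Sh_\Gamma(B)$ is equivalent to the groupoid of pairs formed by a principal $\Gamma$-covering $\tilde Z\to Z$ and an equivariant continuous map $\beta:\tilde Z\to B$.
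\end{lem}
\begin{proof}
The object $E=\Gamma\times B$ is a $\Gamma$-torsor in $\Sh_\Gamma(B)$, and the slice over $E$ is $\Sh(B)$. A geometric morphism $\phi$ gives the covering $\tilde Z=\phi^*E$ and, by slicing, a geometric morphism $\Sh(\tilde Z)\to\Sh(B)$ compatible with $\Gamma$. Since $B$ is sober, the latter comes from a unique continuous map $\beta$ and has no non-trivial automorphism. In particular $\beta$ is equivariant. Conversely, a pair gives the inverse image functor $\beta^*:\Sh_\Gamma(B)\to\Sh_\Gamma(\tilde Z)\simeq\Sh(Z)$. These constructions are mutually inverse by descent along $\tilde Z\to Z$.
\end{proof}

Take for $Z$ a point. Then every point of $\Sh_\Gamma(B)$ is the stalk functor at some $b\in B$, and the isomorphisms from $b$ to $b'$ are the $\gamma$ with $\gamma b=b'$. For an equivariant sheaf of $\ell$-groups $\cG$ we therefore have
\begin{equation}\label{points}
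(\Sh_\Gamma(B),\cG_{\max})(\rmax)=\{(b,f)\mid b\in B,\ f\text{ a character of }\cG_b\}/\Gamma .
\end{equation}

\subsection{Characters of groups of functions}

We use the following variant of a classical fact on vector lattices \cite{Yo}.

\begin{lem}\label{yosida}
Let $\cH$ be an $\ell$-group of compactly supported continuous real functions on a Hausdorff space $\Sigma$, under the pointwise operations, with no common zero. Every non-zero character of $\cH$ has the form $s\mapsto c\,s(\sigma)$, with $c>0$ and $\sigma\in\Sigma$.
\end{lem}
\begin{proof}
Let $f$ be a character and $u\in\cH$ with $f(u)>0$. The functions $s$ with $f(s)>0$ are stable under $\wedge$, and each takes a positive value since $f$ is monotone. So the compact sets $\overline{\{s>0\}}$ attached to them have the finite intersection property. Let $\sigma$ be a common point; then $f(s)>0$ implies $s(\sigma)\geq0$.

Now let $s\in\cH$ be arbitrary. Apply this implication to $mu-ks$, for integers with $k\geq1$ and $m/k>f(s)/f(u)$. In the limit one gets $s(\sigma)\leq u(\sigma)f(s)/f(u)$, and replacing $s$ by $-s$ gives equality. Finally $u(\sigma)>0$, since otherwise $\sigma$ would be a common zero.
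\end{proof}

\section{The arithmetic site $\sA_{K,W}$}\label{sectsite}

In this section $W$ is tame, and we prove Theorem \ref{main} $(ii)$. Put
$$
D:=G\cap T,\qquad \Gamma:=G/(U\times D),\qquad B:=\A_f/U .
$$
The compact group $D$ contains $G^\circ$, so $\Gamma$ is countable by Lemma \ref{open}. The space $B$ is Hausdorff and has a countable base of compact open sets. The group $\Gamma$ acts on $B$ through the finite component and on $K_\infty/D$ through the archimedean one. As topological spaces,
\begin{equation}\label{tamequot}
Y_W=(B\times K_\infty/D)/\Gamma .
\end{equation}

\subsection{The structure sheaf and its stalks}

Consider the function
$$
h(y):=\max_{d\in D}\Tr(dy),\qquad y\in K_\infty .
$$
It is continuous, positively homogeneous and $D$-invariant. For $\gamma\in\Gamma$ let
$$
h_\gamma(y):=h(\gamma y),\qquad B_\gamma:=\{b\in B\mid\gamma b\in\hato/U\}.
$$
Let $\cG_b$ be the $\ell$-group of functions generated by the $h_\gamma$ with $b\in B_\gamma$. It is countable. Since the $B_\gamma$ are open, an element of $\cG_b$ belongs to $\cG_{b'}$ for all $b'$ near $b$. So the $\cG_b$ are the stalks of a subsheaf $\cG$ of a constant sheaf on $B$. This sheaf is equivariant for the action $\delta(b,s)=(\delta b,s\circ\delta^{-1})$, because $\delta B_\gamma=B_{\gamma\delta^{-1}}$ and $h_\gamma\circ\delta^{-1}=h_{\gamma\delta^{-1}}$.

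\begin{defn}\label{site}
The \emph{arithmetic site of $K$ of level $W$} is $\sA_{K,W}:=(\Sh_\Gamma(B),\cG_{\max})$.
\end{defn}

For $b\in B$ represented by $a\in\A_f$, the $\cO$-module
$$
H_b=H_a:=\{x\in K\mid xa\in\hato\}
$$
spans $K$ over $\Q$. Since $K^\times\subset G$, the stalk $\cG_b$ contains $h_x(y):=h(xy)$ for every $x\in H_b$.

\begin{rem}\label{examples}
For $W=1$ one has $B=\A_f$, $\Gamma=K^\times$ and $h_x(y)=\Tr(xy)$. The elements of $\cG_a$ are then the differences of support functions of polytopes with vertices in $H_a$. So the stalk of $\sA_K$ is the semifield of fractions of the semiring of these polytopes, with the convex hull of the union and the Minkowski sum as operations. Semirings of polygons of this kind occur in \cite[\S6]{CC} and in \cite{Sa}.

Let now $W_0$ be the image of the maximal compact subgroup $\hato^\times\times T$ of $\A^\times$. Then $U=\hato^\times$, $D=T$ and $\Gamma=K^\times/\mu_K$, where $\mu_K$ is the group of roots of unity. Moreover
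$$
h_x(y)=\sum_{v\in S}[K_v:\R]\,|x_v|\,|y_v| .
$$
For $K=\Q$ this gives $\cG_b=H_b\cdot|y|$, so the stalks are those of $\arith$.
\end{rem}

\subsection{The points of $\sA_{K,W}$ over $\rmax$}

\begin{lem}\label{chars}
$(i)$ For each $b\in B$, evaluation $y\mapsto\ev_y$ is a bijection from $K_\infty/D$ onto the set of characters of $\cG_b$.

$(ii)$ The sets $V\times\{y\mid(s_1(y),\dots,s_k(y))\in\Omega\}$, where $V\subset B$ and $\Omega\subset\R^k$ are open and $s_i\in\bigcap_{b\in V}\cG_b$, form a base of the topology of $B\times K_\infty/D$.
\end{lem}
\begin{proof}
$(i)$ Choose a $\Q$-basis $x_1,\dots,x_n$ of $K$ inside $H_b$ and let $u=\bigvee_i(h_{x_i}\vee h_{-x_i})\in\cG_b$. Then
\begin{equation}\label{proper}
u(y)\geq\max_i|\Tr(x_iy)|,
\end{equation}
and the right hand side is a norm on $K_\infty$. The elements of $\cG_b$ are positively homogeneous, so they are determined by their restrictions to the unit sphere, where they have no common zero. By Lemma \ref{yosida} a non-zero character is $c\,\ev_\sigma=\ev_{c\sigma}$. The zero character is $\ev_0$.

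Suppose $\ev_y=\ev_{y'}$. Then $h(xy)=h(xy')$ for $x\in H_b$, hence for $x\in K$ by homogeneity, and for $x\in K_\infty$ by density. Thus the compact sets $Dy$ and $Dy'$ have the same support function, and so the same convex hull. Each lies on a sphere of the Euclidean norm $(\sum_v|y_v|^2)^{1/2}$, so each is the set of extreme points of its convex hull. Therefore $Dy=Dy'$.

$(ii)$ These sets are open. Let $(b,y_0)$ be given, and let $O$ be an open neighborhood of $y_0$ in $K_\infty/D$. By \eqref{proper} the set $\{u\leq u(y_0)+1\}\setminus O$ is compact. By $(i)$ it is covered by finitely many sets $\{|s_i-s_i(y_0)|>\epsilon_i\}$ with $s_i\in\cG_b$ and $\epsilon_i>0$. The inequalities $u<u(y_0)+1$ and $|s_i-s_i(y_0)|<\epsilon_i$ then define a neighborhood of $y_0$ inside $O$. Finally, $u$ and the $s_i$ belong to $\cG_{b'}$ for all $b'$ near $b$.
\end{proof}

A \emph{family of points} of $\sA_{K,W}$ over a topological space $Z$ is a geometric morphism $\phi:\Sh(Z)\to\Sh_\Gamma(B)$ together with a morphism of sheaves of $\ell$-groups from $\phi^*\cG$ to the sheaf of continuous real functions on $Z$.

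\begin{thm}\label{tame}
The map $(b,y)\mapsto(b,\ev_y)$ induces a homeomorphism $Y_W\to\sA_{K,W}(\rmax)$, which carries the scaling by $\lambda$ to $\fr_\lambda$ and makes $\sA_{K,W}$ a continuous model.

Moreover, the groupoid of families of points over $Z$ is equivalent to the groupoid of principal $\Gamma$-coverings $\tilde Z\to Z$ equipped with an equivariant continuous map $\tilde Z\to B\times K_\infty/D$. For $W=1$ the families thus form the quotient stack $[\A/K^\times]$.
\end{thm}
\begin{proof}
The map is $\Gamma$-equivariant, since $\ev_{\delta y}(s\circ\delta^{-1})=\ev_y(s)$. It induces a bijection by \eqref{points}, \eqref{tamequot} and Lemma \ref{chars} $(i)$. Homogeneity gives $\lambda\,\ev_y=\ev_{\lambda y}$, and $\ev_y$ is pointwise continuous in $y$.

Suppose that $(b,\ev_y)\in\cU(X,s,\Omega)$, with witness $\xi\in X_b$. Extend $\xi$ to a section of $X$ near $b$. On a smaller neighborhood $V$ of $b$ the sections $s_i\xi$ of $\cG$ are constant, so they are fixed continuous functions of $y$. Hence the inverse image of $\cU(X,s,\Omega)$ in $B\times K_\infty/D$ is open.

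Conversely, take a basic open set as in Lemma \ref{chars} $(ii)$. Let $X$ be the equivariant sheaf with \'etal\'e space $\coprod_{\gamma\in\Gamma}\gamma V\to B$. Extend $s_i$ to a morphism $X\to\cG$ by using $s_i\circ\gamma^{-1}$ on the summand $\gamma V$. Then $\cU(X,s,\Omega)$ is exactly the image of the basic open set. So the bijection is a homeomorphism.

By Lemma \ref{torsor}, a family consists of a pair $(\tilde Z,\beta)$ and an equivariant morphism from $\beta^*\cG$ to the continuous functions on $\tilde Z$. Such a morphism is determined by the characters of the groups $\cG_{\beta(z)}$ which it induces at the points $z\in\tilde Z$. By Lemma \ref{chars} $(i)$ these are $\ev_{y(z)}$ for a unique equivariant map $y:\tilde Z\to K_\infty/D$. An equivariant map $y$ arises in this way if and only if $z\mapsto s(y(z))$ is continuous on $\beta^{-1}(V)$ for all open $V$ and all $s\in\bigcap_{b\in V}\cG_b$. By Lemma \ref{chars} $(ii)$ this means that $(\beta,y)$ is continuous.
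\end{proof}

\begin{rem}
For $K=\Q$ every closed subgroup $W\subset\hat\Z^\times$ is tame. Theorem \ref{tame} therefore realizes all the finite abelian covers considered in \cite{CCknots}.
\end{rem}

\section{Arithmetic sites of presheaf type}\label{sectpresheaf}

The group $\hat\Z^\times\subset C_\Q$ has two analogues in $C_K$: the group $W_0$ of Remark \ref{examples}, and the maximal compact subgroup $C_K^1$. In this section we attach to each a presheaf topos which for $K=\Q$ is the arithmetic site of \cite{CC}.

\subsection{The category of fractional ideals}\label{ideals}

Let $J$ be the group of non-zero fractional ideals, ordered by inclusion, and $\cM$ the set of non-zero $\cO$-submodules of $K$. Each $H\in\cM$ is uniquely of the form $\{x\mid v_\fp(x)\geq-n_\fp\ \forall\fp\}$, where $n_\fp\in\Z\cup\{\infty\}$ and $n_\fp\geq0$ for almost all $\fp$. Hence $a\mapsto H_a$ is a bijection $\A_f/\hato^\times\to\cM$. One has $H_{ga}=(g)^{-1}H_a$, where $(g)$ is the ideal of the id\`ele $g$.

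Give $\cM$ the topology generated by the sets $\{H\mid H\supset\fa\}$, $\fa\in J$. Spaces of this kind were used to cover arithmetic topoi by Le Bruyn \cite{LB} and Hemelaer \cite{He}. The map $H\mapsto\{\fa\mid\fa\subset H\}$ identifies $\cM$ with the set of directed lower subsets of $J$. Thus $\cM$ is the sobrification of $J$ with the topology of upper subsets. Sheaves on $\cM$ are therefore covariant functors from the poset $J$ to sets, and the stalk at $H$ is the colimit over the $\fa\subset H$. If a group $\Gamma$ acts on $\cM$ through a homomorphism to $J$, the equivariant sheaves are the covariant functors on the category $\mathcal C_\Gamma$ whose objects are the $\fa\in J$ and whose arrows $\fa\to\fb$ are the $\gamma$ with $\gamma\fa\subset\fb$.

\begin{prop}\label{arakelov}
Let $\Gamma=K^\times/\mu_K$. Consider the functor on $\mathcal C_\Gamma$ which sends $\fa$ to the $\ell$-group generated by the functions $h_x(y)=\sum_v[K_v:\R]|x_v||y_v|$, $x\in\fa$, and on which an arrow $\gamma$ acts by $h_x\mapsto h_{\gamma x}$. The resulting semiringed presheaf topos is a continuous model of $Y_{W_0}$. For $K=\Q$ it is $\arith$.
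\end{prop}
\begin{proof}
The stalk at $H$ is generated by the $h_x$ with $x\in H$. So the set $\cM$, the stalks and, up to inversion in $\Gamma$, the group action are those of $\sA_{K,W_0}$. The right hand side of \eqref{points} does not involve the topology of the base, and the first claim follows from Theorem \ref{tame}. For $K=\Q$ every object is isomorphic to $\Z$. Its monoid of endomorphisms is $\N^\times$, which acts by multiplication on $\Z\cdot|y|$.
\end{proof}

\begin{rem}\label{nothomeo}
The topology of the base does affect the topology of the points. A non-empty $\N^\times$-set surjects onto the terminal object, so all its stalks are non-empty. By \eqref{opens}, the points $(p,0)$ of $\arith$ then form an indiscrete subspace. They correspond to the ad\`eles with $a_\infty=0$, among which the condition $a_2=0$ defines a proper non-empty closed subset. So the bijection of \cite{CC} is not a homeomorphism. The site $\sA_{\Q,\hat\Z^\times}$ has the same points and the same stalks, and it carries the adelic topology.
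\end{rem}

\subsection{The quotient by the maximal compact subgroup of $C_K$}

Let $J^+$ be the monoid of non-zero integral ideals, viewed as a category with one object, and let $N$ be the absolute norm. Let $\cP$ be the set of subsets $I\subsetneq S$, ordered by inclusion. The use of $J^+$ was proposed in \cite{Sa}. The factor $\cP$ records the support of a non-invertible archimedean component.

\begin{defn}\label{dedekind}
The semiringed topos $\sD_K$ is the topos of covariant functors from $J^+\times\cP$ to sets, with the following structure sheaf. Its value at $\emptyset$ is $\Z_{\max}$, on which $\fa$ acts by $m\mapsto N(\fa)m$. Its value at every $I\neq\emptyset$ is $\B$.
\end{defn}

The transition maps to $\B$ are the unique homomorphisms. For $K=\Q$ one has $J^+=\N^\times$ and $\cP=\{\emptyset\}$, so that $\sD_\Q=\arith$.

\begin{proof}[Proof of Theorem \ref{main} $(iii)$]
The category $\mathcal C_J$ is equivalent to $J^+$. Hence the topos is $\Sh_J(\cM\times\cP)$, where the open subsets of $\cP$ are the upper subsets. The stalk of the sheaf of $\ell$-groups at $(H,\emptyset)$ is $\bigcup_{\fa\subset H}N(\fa)\Z\subset\Q$, with $\fc\in J$ acting by multiplication by $N(\fc)$. The other stalks are zero. The characters of a non-zero subgroup of $\Q$ are the maps $m\mapsto tm$ with $t\geq0$. Label the character $t=0$ by $\emptyset\in\cP$. By \eqref{points}, the points over $\rmax$ are then the orbits of $J$ on $\cM\times(\R_+^\times\sqcup\cP)$ for the action
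\begin{equation}\label{action}
\fc(H,t)=(\fc H,t/N(\fc)),\qquad \fc(H,I)=(\fc H,I).
\end{equation}

On the adelic side, $G$ is the group of id\`eles of module one. The homomorphism $G\to J$, $g\mapsto(g)^{-1}$, is onto. Its kernel is $\hato^\times\times K_\infty^1$, where $K_\infty^1\subset K_\infty^\times$ is the subgroup of module one. The orbit of $y\in K_\infty$ under $K_\infty^1$ is determined by the module of $y$ if $y$ is invertible. Otherwise it is determined by the support of $y$, since the module of a multiplier can be adjusted at a place where $y$ vanishes. Thus
$$
\A/(\hato^\times\times K_\infty^1)=\cM\times(\R_+^\times\sqcup\cP).
$$
If $g\in G$ and $(g)^{-1}=\fc$, then $g_\infty$ has module $1/N(\fc)$, so $g$ acts by \eqref{action}. This gives the bijection. Finally, $\fr_\lambda$ multiplies $t$ by $\lambda$ and fixes the pairs $(H,I)$. An archimedean id\`ele of module $\lambda$ does the same, and the action of an id\`ele class on $Y_W$ depends only on its module.
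\end{proof}

\begin{rem}
For a prime ideal $\fp$, the stabilizer in $J$ of $H=\bigcup_k\fp^{-k}$ is $\fp^\Z$. So the points $(H,t)$ form a periodic orbit of the Frobenius flow of length $\log N(\fp)$, as required by the Euler product of the Dedekind zeta function.
\end{rem}

\section{Arbitrary closed subgroups of the id\`ele class group}\label{sectall}

When $G^\circ$ is not compact, its orbits in $K_\infty$ are not all closed, and continuous functions no longer separate them. In this section we first construct a model for every $W$ by working on one stratum at a time. We then prove Theorem \ref{sharp}. As before, $B=\A_f/U$.

\subsection{Existence of a countable site}

For $I\subset S$ let $K_I=\prod_{v\in I}K_v$, with unit $1_I$, and let $\fd_I\subset K_I$ be the projection of $\fd$. Let $I_\R$ be the set of real places in $I$, and put
$$
Q_I:=K_I^\times/\exp\fd_I,\qquad L_I:=\{\pm1\}^{I_\R}\times(K_I/\fd_I).
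$$
The group $Q_I$ need not be Hausdorff, but $L_I$ is a Lie group. The homomorphism $e_I:L_I\to Q_I$, $(\varepsilon,z)\mapsto\varepsilon\exp z$, is onto and has countable kernel. The group $\Gamma_0=G/(U\times G^\circ)$ is countable by Lemma \ref{open}, and it maps to each $Q_I$ through the archimedean component. Let
$$
\Gamma':=\Big\{(\gamma,(z_I))\in\Gamma_0\times\prod_{I\subset S}L_I\ \Big|\ e_I(z_I)\text{ is the image of $\gamma$ for all }I\Big\}.
$$
This is an extension of $\Gamma_0$ by $\prod_I\ker e_I$, so it is countable. It acts on $B$ through $\Gamma_0$, and on $L_I$ by translation by $z_I$. The classes of the ad\`eles whose archimedean component has support $I$ form $(B\times Q_I)/\Gamma_0$. Hence, as a set,
\begin{equation}\label{strata}
Y_W=\coprod_{I\subset S}(B\times L_I)/\Gamma' ,
\end{equation}
and the scaling by $e^t$ is the translation by $t1_I$ on $L_I$. We call $I$ \emph{moving} if $1_I\notin\fd_I$, and \emph{fixed} otherwise. The empty set is fixed, and so is every subset of a fixed set.

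\begin{proof}[Proof of Theorem \ref{main} $(i)$]
For each moving $I$ choose a closed subgroup $\Sigma_I$ with $L_I=\Sigma_I\times\R1_I$. Extend each compactly supported continuous function $s$ on $\Sigma_I$ to $L_I$ by the rule
$$
s(z+t1_I)=e^ts(z).
$$
The $\ell$-group of functions so obtained is stable under all translations of $L_I$. Take a countable base of relatively compact open subsets of $\Sigma_I$. For each member of the base, choose a continuous function which is non-zero exactly on it. Let $\cH_I$ be the countable $\ell$-group generated by the $\Gamma'$-translates of the extensions of these functions, and let $\cH=\bigoplus_{I\text{ moving}}\cH_I$.

By Lemma \ref{yosida}, applied to $\coprod\Sigma_I$, every non-zero character of $\cH$ is the evaluation at a point of $\coprod_{I\text{ moving}}L_I$. These evaluations are non-zero and pairwise distinct. Indeed, two points with different projections to $\coprod\Sigma_I$ are separated by a function vanishing at exactly one of them, and two points with the same projection are separated by the factor $e^t$. Identifying the zero character with the unique element of $L_\emptyset$, we find that the $\Gamma'$-set of characters of $\cH$ is $L_\emptyset\sqcup\coprod_{I\text{ moving}}L_I$.

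Let $B'=\coprod_{I\text{ fixed}}B\times L_I$, a second countable Hausdorff $\Gamma'$-space. Let $\cG$ be the equivariant sheaf on $B'$ which is constant with fiber $\cH$ on $B\times L_\emptyset$ and zero on the other summands. Then $(\Sh_{\Gamma'}(B'),\cG_{\max})$ is countable, and by \eqref{points} its set of points over $\rmax$ is the right hand side of \eqref{strata}. On a moving stratum one has $e^t\ev_z=\ev_{z+t1_I}$. On a fixed stratum both the Frobenius and the scaling act trivially.
\end{proof}

\subsection{The obstruction to continuity}

In both parts of Theorem \ref{sharp}, tameness is sufficient by Theorem \ref{tame}. It remains to show that it is necessary.

\begin{proof}[Proof of Theorem \ref{sharp} $(i)$]
Suppose that $W$ is not tame and that $Y_W$ has a continuous model. There are $z\in\fd$ and $v\in S$ with $\re z_v<0$. Let $y\in K_\infty$ have support $\{v\}$, and put $y_t=\exp(tz)y$. Then $y_t\to0$ as $t\to+\infty$.

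Fix $a_f\in\A_f$. The ad\`eles $(a_f,y_t)$ lie in one $G$-orbit, so the pairs $(p,f_{y_t})$ are isomorphic. Hence the characters $f_{y_t}$ all have the same range, and this range is countable. For each $s\in\cG_p$ the continuous function $t\mapsto f_{y_t}(s)$ is therefore constant. Letting $t\to+\infty$ gives $f_y=f_0$. This is impossible, since $(a_f,y)$ and $(a_f,0)$ are different points of $Y_W$.
\end{proof}

Part $(ii)$ concerns an arbitrary equivariant homeomorphism. It rests on a constraint which holds for every topos.

\begin{lem}\label{retract}
Let $\cG$ be an $\ell$-group with countable stalks in a topos $\cT$. The set of points of $(\cT,\cG_{\max})$ over $\rmax$ fixed by all the $\fr_\lambda$ is a continuous retract of the space of all points.
\end{lem}
\begin{proof}
If $(p,f)$ is fixed, the countable group $f(\cG_p)$ is stable under $\R_+^\times$, so $f=0$. Hence $(p,f)\mapsto(p,0)$ is a retraction onto the fixed set. The inverse image of $\cU(X,s,\Omega)$ under this map is $\cU(X,s,\R^k)$ if $0\in\Omega$, and is empty otherwise.
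\end{proof}

The next lemma is well known.

\begin{lem}\label{irreducible}
The space $Y_W$ is irreducible.
\end{lem}
\begin{proof}
Let $O,O'\subset\A$ be non-empty open sets of product form. Choose a finite place $w$ at which both factors are the local ring of integers. Choose $a\in O$ with $a_w=0$, with $a_v\neq0$ for $v\neq w$, and with $a_v=1$ for almost all $v$. By strong approximation \cite[\S15]{Ca}, $K$ is dense in the ring of ad\`eles away from $w$, and hence so is $K^\times$. Since $a$ is a unit of that ring, $qa\in O'$ for some $q\in K^\times$. So the images of $O$ and $O'$ in $Y_W$ meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} $(ii)$]
Let $F\subset Y_W$ be the fixed set of the scaling flow. For $I\subset S$ let $F_I$ be the closed subset of $Y_W$ defined by $a_v=0$ for all $v\in S\setminus I$. If $I$ is moving, the scaling orbits in $B\times L_I$ are uncountable, so none of them lies in a $\Gamma'$-orbit. By \eqref{strata}, $F$ is therefore the union of the $F_I$ with $I$ fixed.

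Suppose that there is a model whose bijection is a homeomorphism. By Lemmas \ref{retract} and \ref{irreducible}, $F$ is irreducible. So $F=F_I$ for one fixed set $I$, which then contains all the fixed sets.

Choose $z\in\fd$ projecting to $1_I$. The hypothesis on the complex places implies that $\fd$ is stable under taking real parts. Hence, if an element of $\fd$ has non-zero real part at $v$, then $\{v\}$ is fixed and $v\in I$. Thus $\re z_v=1$ for $v\in I$ and $\re z_v=0$ for $v\notin I$. Since $W$ is compact, $\exp z$ has module one, which forces $I=\emptyset$. So all elements of $\fd$ are purely imaginary and $G^\circ\subset T$.

Finally, for $W=C_K^1$ the group $G^\circ$ is the identity component of $K_\infty^1$. It is compact exactly when $S$ has one element.
\end{proof}

\section{Frobenius correspondences and their composition}\label{sectfrob}

In this section $W=1$. We realize the action of $C_K$ on the points of $\sA_K$ by correspondences, and we prove Theorem \ref{comp}.

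\subsection{The correspondence attached to an id\`ele}

Let $g\in\A^\times$. Let $\cG^g$ be the $K^\times$-equivariant sheaf on $\A_f$ whose stalk at $a$ is the $\ell$-group generated by $\cG_a$ and by the functions $y\mapsto s(g_\infty y)$, $s\in\cG_{g_fa}$. The countable semiringed topos $(\Sh_{K^\times}(\A_f),\cG^g_{\max})$ has two morphisms to $\sA_K$. The first is given by $a\mapsto g_fa$ and $s\mapsto s(g_\infty\,\cdot)$, and the second by the identity of $\A_f$ and the inclusion $\cG\subset\cG^g$. The proof of Lemma \ref{chars} $(i)$ applies unchanged to $\cG^g_a$. So the points of this topos over $\rmax$ form $K^\times\backslash\A$, and the two morphisms induce multiplication by $g$ and the identity. The topos is thus the graph of the id\`ele class of $g$.

Following \cite[\S7]{CC}, we compose correspondences at the level of the semifield over the base point $a=1$, for $g=\lambda\in K_\infty^\times$. A \emph{rational form} on $K_\infty^k$ is a linear form $\sum_i\Tr(x_iy_i)$ with $x_i\in K$. It is \emph{integral} if all $x_i\in\cO$. Let $\cF_k$ be the $\ell$-group of functions on $K_\infty^k$ generated by the integral forms. Then $\cF_1$ is the stalk of $\cG$ at $a=1$.

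\begin{defn}\label{corr}
A \emph{correspondence} is an isomorphism class of triples $(R,l,r)$, where $R$ is an $\ell$-group generated by the images of two homomorphisms $l,r:\cF_1\to R$. To form the composite $(R,l,r)\circ(R',l',r')$, take the pushout of $r$ and $l'$ in the category of $\ell$-groups, and in it the $\ell$-subgroup generated by the images of $l$ and $r'$.

The \emph{Frobenius correspondence} $\Psi(\lambda)$ is the stalk of $\cG^\lambda$ at $a=1$, with $l(s)=s(\lambda\,\cdot)$ and $r(s)=s$.
\end{defn}

This is the composition of reduced correspondences of \cite{CC}, written for semifields of fractions. For $K=\Q$ and $\lambda>0$, restricting functions to the positive half-line gives the semifields of fractions of the correspondences considered there.

\subsection{Correspondences and rational cones}

A \emph{rational set} in $K_\infty^k$ is a non-empty finite union of cones, each defined by finitely many inequalities $\varphi\geq0$ with $\varphi$ a rational form. We use three results of Baker and Beynon \cite{Ba,Be}:
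\begin{itemize}
\item $\cF_k$ is the free $\ell$-group on any $\Z$-basis of the integral forms;
\item the zero sets $Z(s)$, $s\in\cF_k$, are exactly the rational sets;
\item $s$ lies in the $\ell$-ideal generated by $s'$ if and only if $Z(s')\subset Z(s)$.
\end{itemize}
It follows that $\cF_k$ is the coproduct of $k$ copies of $\cF_1$, and that correspondences are the quotients $\cF_2/\fJ$ by $\ell$-ideals. The ideal $\fJ$ is determined by the filter of rational sets $\Phi=\{Z(s)\mid s\in\fJ\}$. For subsets $C,C'\subset K_\infty^2$ write
$$
C\circ C':=\{(x,z)\mid\exists\,y:\ (x,y)\in C,\ (y,z)\in C'\}.
$$

\begin{lem}\label{filters}
If two correspondences have filters $\Phi$ and $\Phi'$, the filter $\Phi\circ\Phi'$ of their composite consists of the rational sets which contain $C\circ C'$ for some $C\in\Phi$ and $C'\in\Phi'$.
\end{lem}
\begin{proof}
The pushout is the quotient of $\cF_3$ by the ideal generated by the functions $s(x,y)$, $s\in\fJ$, and $s'(y,z)$, $s'\in\fJ'$. This ideal is the union of the ideals generated by single elements $|s(x,y)|+|s'(y,z)|$. A function $s''(x,z)$ lies in such an ideal if and only if $s''$ vanishes on $Z(s)\circ Z(s')$.
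\end{proof}

With the norm $\|y\|=\max_v|y_v|$, put
$$
\Delta_\lambda:=\{(\lambda y,y)\mid y\in K_\infty\},\qquad \Delta_\lambda^\delta:=\{(x,y)\mid\|x-\lambda y\|\leq\delta\|y\|\}\quad(\delta>0).
$$
The filter $\Phi(\lambda)$ of $\Psi(\lambda)$ consists of the rational sets containing $\Delta_\lambda$. Let $\Phi_\epsilon(\lambda)\subset\Phi(\lambda)$ consist of the rational sets which are neighborhoods of $\Delta_\lambda\setminus\{0\}$ or, equivalently, contain some $\Delta^\delta_\lambda$. The associated correspondence $\Psi_\epsilon(\lambda)$ is formed by germs of functions along $\Delta_\lambda\setminus\{0\}$. As in \cite{CC}, we call $\id_\epsilon:=\Psi_\epsilon(1)$ the \emph{tangential deformation} of the identity.

\begin{lem}\label{sandwich}
For all $\lambda,\lambda'\in K_\infty^\times$, with $\mu=\lambda\lambda'$, one has
$$
\Phi_\epsilon(\mu)\subset\Phi(\lambda)\circ\Phi(\lambda')\subset\Phi(\mu),\qquad
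\Phi_\epsilon(\lambda)\circ\Phi(\lambda')=\Phi(\lambda)\circ\Phi_\epsilon(\lambda')=\Phi_\epsilon(\mu).
$$
\end{lem}
\begin{proof}
Cover the unit sphere of $\Delta_\lambda$ by the interiors of finitely many thin rational cones. This shows that each $\Delta_\lambda^\delta$ contains a member of $\Phi_\epsilon(\lambda)$. The identity $x-\mu z=(x-\lambda y)+\lambda(y-\lambda'z)$ gives constants $c,c'>0$ such that, for $\delta\leq1$,
$$
\Delta_\lambda^\delta\circ\Delta_{\lambda'}^\delta\subset\Delta_\mu^{c\delta},\qquad
\Delta_\mu^{c'\delta}\subset\Delta_\lambda^\delta\circ\Delta_{\lambda'},\qquad
\Delta_\mu^{c'\delta}\subset\Delta_\lambda\circ\Delta_{\lambda'}^\delta .
$$
For the last two inclusions one takes $y=\lambda'z$ and $y=\lambda^{-1}x$ respectively. By Lemma \ref{filters}, the first inclusion shows that all three composite filters contain $\Phi_\epsilon(\mu)$, and the other two give the stated equalities. The inclusion in $\Phi(\mu)$ follows from $\Delta_\lambda\circ\Delta_{\lambda'}=\Delta_\mu$.
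\end{proof}

\subsection{Totally irrational parameters}

The rational form $\Tr(ax+by)$ restricts on $\Delta_\lambda$ to $\Tr((a\lambda+b)y)$. So $\lambda$ is totally irrational if and only if any $n$ independent rational forms on $K_\infty^2$ restrict to a basis of the dual of $\Delta_\lambda$.

\begin{prop}\label{rigid}
One has $\Psi(\lambda)=\Psi_\epsilon(\lambda)$ if and only if $\lambda$ is totally irrational.
\end{prop}
\begin{proof}
Assume that $\lambda$ is totally irrational. Let $s\in\cF_2$ vanish on $\Delta_\lambda$, and let $w\in\Delta_\lambda\setminus\{0\}$. We show that $s$ vanishes near $w$. Let $\varphi_1,\dots,\varphi_m$ be a basis of the rational forms vanishing at $w$. Total irrationality implies first that $m<n$, and then that $\pi=(\varphi_1,\dots,\varphi_m)$ maps $\Delta_\lambda$ onto $\R^m$.

Write $s=\max_i\min_j\psi_{ij}$ with integral forms $\psi_{ij}$. Since $s(w)=0$, near $w$ we may discard the indices $i$ with $\min_j\psi_{ij}(w)<0$, and then the remaining forms with $\psi_{ij}(w)>0$. All the forms left vanish at $w$. Thus $s=\theta\circ\pi$ near $w$ for some function $\theta$ on $\R^m$. The restriction of $\pi$ to $\Delta_\lambda$ is open and $s$ vanishes on $\Delta_\lambda$, so $\theta$ vanishes near $0$. Hence $s$ vanishes near $w$.

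Assume now that $\lambda$ is not totally irrational. There are integral forms $\varphi_1,\dots,\varphi_n$ such that $\pi=(\varphi_1,\dots,\varphi_n):K_\infty^2\to\R^n$ is onto while $\pi(\Delta_\lambda)\neq\R^n$. Since $\dim\Delta_\lambda=n$, one has $\pi(w)=0$ for some non-zero $w\in\Delta_\lambda$. Choose a non-empty open cone $\{\theta_1>0,\dots,\theta_n>0\}\subset\R^n$ disjoint from $\pi(\Delta_\lambda)$, where the $\theta_j$ are linear forms with integer coefficients. The function $s=\max(0,\min_j\theta_j\circ\pi)$ belongs to $\cF_2$ and vanishes on $\Delta_\lambda$. If $\pi(w')$ lies in the cone, then $s(w+tw')>0$ for all $t>0$. So $Z(s)$ belongs to $\Phi(\lambda)$ but not to $\Phi_\epsilon(\lambda)$.
\end{proof}

For $n>1$ the $\Delta_\lambda$ are very special among the $n$-dimensional subspaces of $K_\infty^2$, so the existence of totally irrational elements needs an argument. We use Rado's theorem \cite{Ra}: a finite family of subsets $E_\sigma$ of a vector space has a linearly independent system of representatives if and only if, for each set $A$ of indices, the span of $\bigcup_{\sigma\in A}E_\sigma$ has dimension at least $|A|$. To check this condition we use the uniqueness argument familiar from Harder--Narasimhan filtrations.

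\begin{prop}\label{generic}
The elements of $K_\infty^\times$ which are not totally irrational form a set of Lebesgue measure zero.
\end{prop}
\begin{proof}
Fix independent pairs $(a_i,b_i)\in K^2$, $1\leq i\leq n$, and let $M$ be their span over $\Q$. Let $\sigma$ run through the $n$ embeddings $K\to\bar\Q\subset\C$. They identify $K_\infty$ with a real form of $\C^n$. The elements $a_i\lambda+b_i$ form a basis of $K_\infty$ if and only if $\lambda$ is not a zero of the polynomial
$$
P\big((t_\sigma)\big)=\det\big(\sigma(a_i)t_\sigma+\sigma(b_i)\big)_{\sigma,i}.
$$
There are only countably many choices of pairs, so it suffices to show that $P\neq0$.

Let $E_\sigma\subset{\rm Hom}_\Q(M,\bar\Q)$ consist of the maps $(a,b)\mapsto\sigma(a)$ and $(a,b)\mapsto\sigma(b)$. The coefficients of $P$ are the determinants of the systems of representatives of the $E_\sigma$. By Rado's theorem we must check that
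$$
d(A):=\dim{\rm span}\Big(\bigcup_{\sigma\in A}E_\sigma\Big)-|A|\geq0
$$
for every set $A$ of embeddings. One has $d(A\cup A')+d(A\cap A')\leq d(A)+d(A')$. So the sets on which $d$ is minimal are stable under union, and there is a largest one. The function $d$ is invariant under ${\rm Gal}(\bar\Q/\Q)$, which permutes the embeddings transitively. The largest minimizing set is therefore empty or the set of all embeddings. In both cases $d=0$, because the $E_\sigma$ together span the $n$-dimensional space ${\rm Hom}_\Q(M,\bar\Q)$.
\end{proof}

\subsection{The composition $\Psi(\lambda)\circ\Psi(\lambda')$}

\begin{proof}[Proof of Theorem \ref{comp}]
The first assertion is Proposition \ref{generic}. Let $\mu=\lambda\lambda'$. If $\mu$ is totally irrational, then $\Phi_\epsilon(\mu)=\Phi(\mu)$ by Proposition \ref{rigid}, and Lemma \ref{sandwich} gives $\Psi(\lambda)\circ\Psi(\lambda')=\Psi(\mu)$.

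If $\lambda\in K^\times$, then $\Delta_\lambda$ is itself a rational set. Moreover $\Delta_\lambda\circ C'$ is the image of $C'$ under the rational linear automorphism $(y,z)\mapsto(\lambda y,z)$, which carries $\Delta_{\lambda'}$ to $\Delta_\mu$. Lemma \ref{filters} gives the same equality. The case $\lambda'\in K^\times$ is symmetric.

If $\lambda$ or $\lambda'$ is totally irrational, Proposition \ref{rigid} allows us to replace the corresponding factor by its tangential deformation. By Lemma \ref{sandwich},
$$
\Psi(\lambda)\circ\Psi(\lambda')=\Psi_\epsilon(\mu)=\id_\epsilon\circ\Psi(\mu).
$$
By Proposition \ref{rigid} again, this differs from $\Psi(\mu)$ when $\mu$ is not totally irrational.
\end{proof}

\end{document}
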